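\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }

\title{Clifford Algebras and Isoparametric Hypersurfaces\\ with New Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\sect{1. Introduction.}

\noindent
Ferus, Karcher and M\"unzner \cite{FKM} attached to every Clifford system $(P_0,\dots,P_m)$ on
$\R^{2l}$ an isoparametric family with four distinct principal curvatures and multiplicities
$(m,l-m-1)$. Here $l$ is any multiple of the number $\delta(m)$ recalled in 3.1. In round spheres
the theory is now finished. By Stolz \cite{St} the only further multiplicities are $(2,2)$ and
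$(4,5)$, and by the classification completed in \cite{CCJ,Im,Ch} the only further families are the
two homogeneous ones with these multiplicities.

It is pointed out in \cite{FKM} that the construction also makes sense for indefinite scalar
products, a setting opened by Nomizu \cite{No}. Hahn \cite{Ha1} worked this out in every signature;
see \cite{KS,Sa} for later work on these quartics. Homogeneous examples come from semisimple
symmetric spaces \cite{Ha2,GG}. All of these have the same complexification as a Riemannian example,
and so they have the Riemannian multiplicities. To our knowledge no other multiplicities were known
for the four principal curvatures $\cot(\theta+j\pi/4)$.

We extend the construction theorem of \cite{FKM} by feeding into it a second Clifford module, of
dimension $d$. The result is an explicit rational solution of the Cartan--M\"unzner equations. Its
levels in the pseudo-sphere of $\R^{l+d,l+d}$ have four real principal curvatures with multiplicities
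\[
 (m+d,\ l-m-1),\qquad \delta(m)\mid l,\quad l\ge m+2,\quad 2^{\lceil l/2\rceil-1}\mid d
\]
(4.1, 4.2). The case $d=0$ is the theorem of Ferus, Karcher, M\"unzner and Hahn. For every
$a\neq1,2,6$ we obtain infinitely many pairs $(a,b)$ which are impossible in round spheres, the
smallest being $(3,5)$. The exceptional pair $(4,5)$ now belongs to a series as well.

Two other features of the Riemannian theory change. First, there are \emph{homogeneous} examples
for every value of the smaller multiplicity (5.1), whereas in round spheres only $1,2,4,6$ occur.
Second, \cite{FKM} gives for certain multiplicities finitely many non-isometric hypersurfaces with
one and the same curvature tensor. We obtain families of such hypersurfaces with arbitrarily many
parameters, for all of the above pairs except $(1,1)$, $(1,2)$ and $(2,1)$ (6.2).

Multiplicities are algebraic multiplicities throughout, as in \cite{Ha1}, and the shape operators
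are in general not diagonalizable (5.2). Hypersurfaces with Jordan blocks that depend on arbitrary
functions are familiar from the work of Magid \cite{Ma} and Xiao \cite{Xi} in Lorentzian signature.
The device of letting constants depend on a harmonic function with null gradient comes from the
theory of harmonic morphisms and goes back to Jacobi, see \cite{BW}. We do not determine the set of
all multiplicities that occur in indefinite signature; see 6.3.

Sections 2 and 3 contain the geometric and algebraic preparations. The examples are defined in
Section 4. Sections 5 and 6 treat their symmetries and their deformations.

\sect{2. Isoparametric hypersurfaces in pseudo-spheres.}

\para{2.1 Definitions.}
Let $V$ be a real vector space of dimension $n$ with a non-degenerate scalar product. We put
\[
 q(Z)=\langle Z,Z\rangle,\qquad S=\{q=1\},\qquad
 \Gamma(G,G')=\langle\grad G,\grad G'\rangle ,
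\]
and write $\Delta$ for the Laplacian of $V$. A non-degenerate hypersurface of $S$ is
\emph{isoparametric} if the characteristic polynomial of its shape operator is constant. All our
hypersurfaces have a spacelike normal. Changing the sign of the scalar product turns them into
hypersurfaces of pseudo-hyperbolic spaces.

\para{2.2 The Cartan--M\"unzner equations.}
The computation of M\"unzner \cite{Mu} which we need uses neither definiteness nor polynomials.

\smallskip\noindent\textbf{Lemma:} {\itshape
Let $n=2(m_1+m_2+1)$ with positive integers $m_1,m_2$. Let $F$ be smooth and homogeneous of degree
$4$ on an open cone in $V$, and suppose that
\begin{equation}\label{CM}
 \Gamma(F,F)=16q^3,\qquad \Delta F=8(m_2-m_1)q .
\end{equation}
For $0<\theta<\pi/4$ the level $F=\cos4\theta$ in $S$, if not empty, is isoparametric. Its
principal curvatures are $\cot(\theta+j\pi/4)$, $j=0,1,2,3$, with multiplicities
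$m_1,m_2,m_1,m_2$.}

\pf On $S$ the gradient of $F$ has square $16(1-F^2)$, and
$\Delta_SF=\Delta F-4(n+2)F$. Where $|F|<1$ we write $F=\cos4\theta$. Then $\nu=\grad_S\theta$ is
a spacelike unit field, and
\[
 \Delta_S\theta=2m_1\cot2\theta-2m_2\tan2\theta .
\]
The integral curves of $\nu$ are the circles $Z_t=\cos t\,Z+\sin t\,\nu$. Let $B=\nabla\nu$ be the
shape operator of the level through $Z$. The map $Z\mapsto Z_t$ of this level has differential
$\cos t+\sin t\,B$, and the logarithmic derivative of its determinant is $\Delta_S\theta(Z_t)$.
Hence, for small $t$,
\[
 \det(\cos t+\sin t\,B)=\Big(\frac{\sin2(\theta+t)}{\sin2\theta}\Big)^{m_1}
 \Big(\frac{\cos2(\theta+t)}{\cos2\theta}\Big)^{m_2}.
\]
The eigenvalues of $B$ are read off from the linear factors of the right side. \hfill$\square$

\smallskip
The shape operator at $Z_t$ is $B_t=(\cos t\,B-\sin t)(\cos t+\sin t\,B)^{-1}$. If $B$ is
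diagonalizable, then $\sin4(\theta+t)\,B_t$ is bounded. In that case \emph{the second derivatives
of $F$ remain bounded along $Z_t$ as $t\searrow-\theta$}, provided this arc lies in the domain of $F$.

\para{2.3 Rigidity.}
The shape operators in 2.2 are invertible. By the Gauss equation the metric determines
$\Lambda^2B$, and therefore $B$ up to sign. The fundamental theorem for hypersurfaces holds in every
signature. So an isometry between connected open parts of two such hypersurfaces is the restriction
of an element of $O(V)$.

\sect{3. Clifford systems.}

\para{3.1 Clifford systems with signs.}
Let $V_0$ have dimension $2l$ and a non-degenerate scalar product, and let $m\ge1$. A \emph{Clifford
system} consists of self-adjoint $P_0,\dots,P_m$ with
\[
 P_iP_j+P_jP_i=2\varepsilon_i\delta_{ij}\,Id,\qquad \varepsilon_i=\pm1 .
\]
Put $p_i(z)=\langle P_iz,z\rangle$ and $F_0=q^2-2\sum\varepsilon_ip_i^2$. We have $\Delta p_i=0$
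and $\Gamma(p_i,p_j)=4\varepsilon_i\delta_{ij}q$. It follows that
\begin{equation}\label{F0}
 \Gamma(F_0,F_0)=16q^3,\qquad \Delta F_0=8(l-2m-1)q,\qquad \Gamma(F_0,p)=-8qp
\end{equation}
for every linear combination $p$ of the $p_i$.

As in \cite[3.5]{FKM}, let $\delta(m)=1,2,4,4,8,8,8,8$ for $m=1,\dots,8$, and
$\delta(m+8)=16\delta(m)$. Euclidean $\R^l$ carries $m-1$ anticommuting orthogonal complex
structures exactly when $\delta(m)\mid l$.

\para{3.2 Split systems.}
Let $\delta(m)\mid l$ and $l\ge m+2$. We need an $l$-dimensional space $U$ with a scalar product
$(\,,)$ of signature $(\lceil l/2\rceil,\lfloor l/2\rfloor)$, and anticommuting skew-adjoint
$E_1,\dots,E_{m-1}$ with $E_i^2=\eta_i=\pm1$. We require that fewer than $\lfloor l/2\rfloor$ of the
$\eta_i$ are positive, and that both signs occur if $m\ge3$. Write $f(x)=(x,x)$. The following
choices will do; for $m=1$ there is nothing to choose.
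\begin{itemize}
\item For $m=2$ take $U=W\oplus W^*$ and $E_1=\operatorname{diag}(1,-1)$.
\item For $m=3,4$ let $U$ be the sum of $l/4\ge2$ copies of $(M_2(\R),\det)$. Use left
multiplication by the first $m-1$ of three anticommuting traceless matrices with squares $-1,1,1$.
\item For $m\ge5$ take $\max(m-1,7)$ anticommuting orthogonal complex structures $J_i$ on $\R^l$.
Then $\omega=J_1J_2J_3J_4$ is a symmetric traceless involution. Put $(x,y)=x^T\omega y$,
$E_i=J_i\omega$ for $i\le4$, and $E_i=J_i$ for $i>4$. If $m<8$, discard the first $8-m$ of these.
\end{itemize}
On $V_0=U\oplus U$, with $q=2(x,y)$, the maps
\[
 P_0\colon x\oplus y\mapsto y\oplus x,\quad P_1\colon x\oplus y\mapsto -y\oplus x,\quad
 P_{1+i}\colon x\oplus y\mapsto E_ix\oplus -E_iy
\]
form a Clifford system with signs $1,-1,\eta_i$. We have $p_0+p_1=2f(x)$.

If $f(x)\ne0$, the vectors $x,E_1x,\dots,E_{m-1}x$ are orthogonal and not null. Let $D_x$ be their
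orthogonal complement and $\Pi_x$ the projection onto it. Then
\begin{equation}\label{split}
 F_0=q^2-8f(x)f(y)-8\sum\eta_i(E_ix,y)^2=-q^2-8f(x)\,f(\Pi_xy).
\end{equation}
If $f(x)=1$, our condition on the signs shows that $D_x$ contains negative vectors. Taking
$y=x/2+e$ with $e\in D_x$, we see that $F_0$ attains every value in $(-1,1)$ at points with $q=1$ and
$f(x)=1$.

\para{3.3 The second module.}
Embed $U$ isometrically, with codimension at most one, in $W\oplus W^*$, where
$\dim W=\lceil l/2\rceil$ and $f(w+\alpha)=\alpha(w)$. Clifford multiplication
$w\wedge{}+\iota_\alpha$ on $\Lambda W$ has the two halves
\[
 \gamma(x)\colon\Lambda^{\rm even}W\to\Lambda^{\rm odd}W,\qquad
 \bar\gamma(x)\colon\Lambda^{\rm odd}W\to\Lambda^{\rm even}W .
\]
We regard them as square matrices of the even size
\[
 d_0=2^{\lceil l/2\rceil-1}.
\]
They are linear in $x$, and $\gamma(x)\bar\gamma(x)=\bar\gamma(x)\gamma(x)=f(x)\,Id$. Since $l\ge3$,the polynomial $f$ is irreducible. Therefore $\det\gamma(x)$ is a non-zero multiple of
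$f(x)^{d_0/2}$. Moreover $\gamma(gx)=\rho'(g)\gamma(x)\rho(g)^{-1}$ for $g$ in the connected spin group
of $U$, where $\rho,\rho'$ are its representations on the two halves of $\Lambda W$.

\sect{4. The new examples.}

\para{4.1 Theorem:} {\itshape
Let $(P_0,\dots,P_m)$ be a Clifford system on $V_0$, $\dim V_0=2l$, and let $d\ge0$ be even. Let
$A(z)_{ij}=\langle a_{ij},z\rangle$ be a $d\times d$ matrix of linear forms on $V_0$ such that
\begin{enumerate}
\item[(a)] the vectors $a_{ij}$ span a totally isotropic subspace;
\item[(b)] $\det A=c\,p^{d/2}$, with $c\ne0$ and a non-zero linear combination $p$ of the $p_i$.
\end{enumerate}
Give $V=V_0\oplus\R^d\oplus\R^d$ the quadratic form $q(z,u,v)=\langle z,z\rangle+2v^Tu$. On the cone
$\det A(z)\ne0$ define
\[
 s=A(z)^{-1}u,\qquad \hat z=z+\sum_{i,j}v_is_j\,a_{ij},\qquad F(z,u,v)=F_0(\hat z).
\]
Then $F$ satisfies the Cartan--M\"unzner equations \eqref{CM} with
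\[
 m_1=m+d,\qquad m_2=l-m-1 .
\]
If $m_2>0$, the levels of $F$ in $S$ with $|F|<1$ are isoparametric, with four distinct real
principal curvatures of multiplicities $m_1,m_2,m_1,m_2$.}

\pf The map $\hat z$ is homogeneous of degree one. By (a),
\begin{equation}\label{hat}
 A(\hat z)=A(z),\qquad \langle\hat z,\hat z\rangle=\langle z,z\rangle+2v^TA(z)s=q .
\end{equation}
The $s_j$ are functions of the linear forms $A_{ij}$ and $u_i$, whose gradients span a totally
isotropic subspace. Hence
\begin{equation}\label{s}
 \Gamma(s_j,s_k)=0,\qquad \Delta s_j=0,\qquad \Gamma(v_i,s_j)=(A^{-1})_{ji};
\end{equation}
for the last formula note that $\grad v_i=\partial/\partial u_i$.

For $e\in V_0$ consider the component
$\lambda_e=\langle e,\hat z\rangle=\langle e,z\rangle+v^TA(e)s$. Its gradient is
\begin{equation}\label{grad}
 \grad\lambda_e=X_e+\sum_j\big(v^TA(e)\big)_j\grad s_j,\qquad X_e=(e,\,A(e)s,\,0).
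\end{equation}
Differentiating $u=A(z)s$ shows that $ds(X_e)=0$. Also
$\langle X_e,X_{e'}\rangle=\langle e,e'\rangle$. Together with \eqref{s} this gives
\begin{equation}\label{lam}
 \Gamma(\lambda_e,s_j)=0,\qquad \Gamma(\lambda_e,\lambda_{e'})=\langle e,e'\rangle,
\end{equation}
and
\[
 \Delta\lambda_e=2\sum_{i,j}A(e)_{ij}\,\Gamma(v_i,s_j)=2\tr\big(A(e)A(z)^{-1}\big)
 =2\,\partial_e\log|\det A| .
\]
By the chain rule and \eqref{hat}, every function $G$ on $V_0$ therefore satisfies
\[
 \Gamma(G\circ\hat z,G\circ\hat z)=\Gamma(G,G)\circ\hat z,\qquad
 \Delta(G\circ\hat z)=\big(\Delta G+2\Gamma(G,\log|\det A|)\big)\circ\hat z .
\]
For $G=F_0$ we have $2\Gamma(F_0,\log|\det A|)=-8d\,q$ by (b) and \eqref{F0}. Thus
\[
 \Gamma(F,F)=16q^3,\qquad \Delta F=8(l-2m-1-d)q=8(m_2-m_1)q .
\]
Since $\dim V=2(l+d)=2(m_1+m_2+1)$, the last assertion follows from 2.2. \hfill$\square$

\para{4.2 Existence.}
It remains to produce matrices $A$, and to see that the levels are not empty.

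\smallskip\noindent\textbf{Theorem:} {\itshape
Let $m\ge1$, $\delta(m)\mid l$ and $l\ge m+2$, and let $d=k\,2^{\lceil l/2\rceil-1}$ with $k\ge0$.
For each $0<\theta<\pi/4$, the pseudo-sphere of $\R^{l+d,l+d}$ contains an isoparametric hypersurface
with principal curvatures $\cot(\theta+j\pi/4)$ and multiplicities $(m+d,\,l-m-1)$.}

\pf Take the system of 3.2, and let $A(x\oplus y)$ be the direct sum of $k$ copies of $\gamma(x)$.
Its entries depend only on $x$, which gives (a). Condition (b) holds with $p=f(x)$, by 3.3. For
$u=v=0$ we have $F=F_0$, so the levels are non-empty by the last sentence of 3.2. \hfill$\square$

\smallskip
The divisibility condition on $d$ is necessary in 4.1. Indeed, the endomorphism that defines $p$ has a
non-zero scalar anticommutator with some $P_i$, and so has rank at least $l$. Hence the complexification
of $V_0$ contains a real $l$-dimensional subspace on which $p$ is positive definite. On its unit sphere
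$A$ is an odd map $S^{l-1}\to GL_d(\mathbb C)$. So $d$ times the complexified tautological line bundle of
$\R P^{l-1}$ is trivial, and $d_0\mid d$ by \cite[Theorem 7.3]{Ad}.

\para{4.3 The simplest series.}
For $m=1$ the formula can be written out. From now on $\gamma,\bar\gamma$ denote the direct sums of $k$
copies. Then
\begin{equation}\label{m1}
 F=q^2-\frac{8}{f(x)}\,f\big(f(x)\,y+\mu(u)\big),\qquad
 (\mu(u),e)=v^T\gamma(e)\bar\gamma(x)u\quad(e\in U).
\end{equation}
With $a=l-2$ and the order of the multiplicities reversed, as is achieved by passing to $-F$, we get
the pairs
\begin{equation}\label{series}
 \big(a,\ 1+k\,2^{\lceil a/2\rceil}\big),\qquad a\ge1,\quad k\ge0 .
\end{equation}

For $a=4$ and $k=1$ we may take $U=\Lambda^2\R^4$ with the Pfaffian as $f$, and $\gamma(x)=x$. Then
$\mu(u)$ is dual to a decomposable bivector, so $f(\mu(u))=0$ and $F$ is a polynomial. Its
multiplicities are the exceptional pair $(4,5)$.

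\para{4.4 Comparison with the known multiplicities.}
By \cite{St}, a pair $a\le b$ occurs in a round sphere only if it is $(2,2)$ or $(4,5)$, or if
$\delta(a)\mid a+b+1$. Now $\delta(a)$ divides $2^{\lceil a/2\rceil}$, and $2^{\lceil a/2\rceil}\ge a$.
So for $k\ge1$ the pair \eqref{series} satisfies the divisibility condition precisely when
$\delta(a)\mid a+2$, that is, when $a=1,2,6$. \emph{For every other $a$, all pairs \eqref{series} with
$k\ge1$ are new, except $(4,5)$.}

The values $m\ge2$ add further series. The table lists the first new pairs $(a,b)$, $a\le b$, given
by 4.2.

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$a$ & $b$ in round spheres & new values of $b$\\
\hline
3 & $4,8,12,\dots$ & $5,6,9,10,13,14,\dots$\\
4 & $5$ and $7,11,15,\dots$ & $9,13,17,21,\dots$\\
5 & $10,18,26,\dots$ & $9,17,25,\dots$\\
7 & $8,16,24,\dots$ & $17,18,33,34,36,\dots$\\
8 & $15,23,31,\dots$ & $17,33,35,49,\dots$\\
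9 & $22,38,54,\dots$ & $33,34,65,66,\dots$\\
\hline
\end{tabular}
\end{center}

\sect{5. Homogeneous examples.}

\noindent
By \eqref{hat}, the functions $(\hat z,s,v)$ are global coordinates on the cone $\det A\ne0$. The
corresponding point is
\begin{equation}\label{coord}
 \Big(\hat z-\sum v_is_j\,a_{ij},\ A(\hat z)s,\ v\Big).
\end{equation}
In this section $m=1$ and $k\ge d_0$. We write $v$ as a $k$-tuple of vectors in $\R^{d_0}$. Let $M$ be a
connected component of the set of points in a level $F=\cos4\theta$ of $S$ at which these vectors span
$\R^{d_0}$. This set is open and dense in the level.

\para{5.1 Theorem:} {\itshape
$M$ is an orbit of a subgroup of $O(V)$. Thus for every $a\ge1$ and $k\ge2^{\lceil a/2\rceil}$
there is a homogeneous isoparametric hypersurface with the multiplicities \eqref{series}.}

\pf For $c\in\R^d$, the translation $(\hat z,s,v)\mapsto(\hat z,s+c,v)$ is linear on $V$ by
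\eqref{coord}. It preserves $q$ and $F$, since these depend only on $\hat z$.

Next suppose that $h\in O(V_0)$ preserves $F_0$, and that $A(hz)=LA(z)R^{-1}$ with $L,R\in GL_d(\R)$.
Then the isometry $(z,u,v)\mapsto(hz,Lu,L^{-T}v)$ acts by
\[
 (\hat z,s,v)\mapsto(h\hat z,\,Rs,\,L^{-T}v),
\]
and so preserves $F$. We use two kinds of such maps.
\begin{enumerate}
\item[(i)] $h(x\oplus y)=\lambda gx\oplus\lambda^{-1}gy$, with $\lambda>0$ and $g$ in the spin group.
By 3.3 we can take $L=\lambda\rho'(g)$ and $R=\rho(g)$ on each copy.
\item[(ii)] $h=Id$, and $L=R$ is an element of $GL_k^+(\R)$ acting on the $k$ copies.
\end{enumerate}
All these maps preserve the spanning condition.

On the level of $F_0$ in $V_0$ we have $(x,y)=\frac12$ and
$f(x)f(y)=\frac18(1-\cos4\theta)\in(0,\frac14)$. So $x$ and $y$ span a non-degenerate plane, whose Gram
matrix is fixed once $f(x)$ has been scaled to $\pm1$. By Witt's theorem the maps $h$ in (i) have only
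open orbits on this level. The maps (ii) fix $\hat z$ and have open orbits on the spanning $k$-tuples
$v$. The translations fix $\hat z$ and $v$, and are transitive on $s$. So all orbits of the connected
group generated by these maps are open in $M$, and there is only one. \hfill$\square$

\para{5.2 The shape operator.}
We now show that the poles of $F$ are reflected in the local geometry.

\smallskip\noindent\textbf{Theorem:} {\itshape
If $l\ne4$, the shape operator of $M$ is not diagonalizable.}

\pf By \eqref{s}, \eqref{grad} and \eqref{lam}, the vector $\grad\lambda_e$ has in the coordinates
$(\hat z,s,v^T)$ the components $(e,\,0,\,v^TA(e)A(\hat z)^{-1})$. For $e=\grad F_0(\hat z)$ this is
$\grad F$, and for $e=\hat z$ it is the position vector. For fixed $s$ the expression \eqref{coord}
is linear in $(\hat z,v)$. So the normal circle through a point of $M$ is
\[
 t\mapsto(\hat z_t,s,v_t),\qquad v_t^T=v^TA(\hat z_t)A(\hat z)^{-1},
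\]
where $\hat z_t$ is the normal circle for $F_0$.

Let $x_t$ be the first component of $\hat z_t$, and put $x=x_0$. The last formula in \eqref{F0} gives
$\frac{d}{dt}\log|f(x_t)|=2\cot2(\theta+t)$. So $f(x_t)$ is a non-zero multiple of $\sin2(\theta+t)$.
Hence the arc $-\theta<t\le0$ lies in the domain of $F$. Moreover $x'=x_{-\theta}$ is null, and $x,x'$
span a non-degenerate plane. Let $K\ne0$ be the orthogonal complement of this plane in $U$.

Fix $w\in\R^d$. By \eqref{m1}, the second derivative of $F$ in the direction $(0,w,0)$ along the arc is
\[
 8(v_t^Tw)^2-16\,\frac{f(\mu_t(w))}{f(x_t)},\qquad
 (\mu_t(w),e)=v_t^T\gamma(e)\bar\gamma(x_t)w .
\]
At $t=-\theta$ we have
\[
 (\mu_{-\theta}(w),e)=f(x)^{-1}\,v^T\gamma(x')\bar\gamma(x)\gamma(e)\bar\gamma(x')w .
\]
This vanishes for $e=x$ and $e=x'$, so $\mu_{-\theta}(w)\in K$. For $e\in K$ the Clifford relations
reduce it to
\[
 -2\,(x,x')\,f(x)^{-1}\;v^T\gamma(x')\bar\gamma(e)w .
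\]
Up to a non-zero factor, $\gamma(x')\bar\gamma(e)$ is the action of $x'\wedge e\in\mathfrak{so}(U)$ under
$\rho'$. Since $l\ne4$, this Lie algebra is simple and the action is faithful. As the components of $v$
span $\R^{d_0}$, we conclude that $v^T\gamma(x')\bar\gamma(e)\ne0$ for $0\ne e\in K$.

Thus $\mu_{-\theta}$ maps $\R^d$ onto $K$, and $f(\mu_{-\theta}(w))\ne0$ for some $w$. For this $w$ the
second derivative is unbounded as $t\searrow-\theta$. The assertion follows from the remark at the end
of 2.2. \hfill$\square$

\sect{6. Inhomogeneous families with the same curvature tensor.}

\para{6.1 Variation of constants.}
The following lemma replaces a parameter in a family of solutions by a function.

\smallskip\noindent\textbf{Lemma:} {\itshape
Let $F_t$ be a smooth family of solutions of \eqref{CM}, homogeneous of degree $4$. Let $\sigma$ be
homogeneous of degree $0$, with
\[
 \Gamma(\sigma,\sigma)=0,\qquad \Delta\sigma=0,\qquad \Gamma(F_t,\sigma)=0\ \text{ for all }t .
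\]
Then $Z\mapsto F_{\phi(\sigma(Z))}(Z)$ solves \eqref{CM} for every smooth function $\phi$.}

\pf The function $\psi=\phi(\sigma)$ has the same three properties as $\sigma$. Denoting
$t$-derivatives by dots, we also have $\Gamma(\dot F_t,\psi)=0$. The new gradient is
$\grad F_t+\dot F_t\grad\psi$, which has the same square as $\grad F_t$. The new Laplacian is
\[
 \Delta F_t+2\Gamma(\dot F_t,\psi)+\ddot F_t\,\Gamma(\psi,\psi)+\dot F_t\,\Delta\psi=\Delta F_t .
 \eqno\square
\]

\para{6.2 Theorem:} {\itshape
Let $(m_1,m_2)$ be any pair from 4.2 with $m_1+m_2\ge4$. Let $0<\theta<\pi/4$, and let $r$ be any
positive integer. Then there is a family of connected real analytic isoparametric hypersurfaces in $S$,
parametrized by an open set of $\R^r$, with principal curvatures $\cot(\theta+j\pi/4)$, multiplicities
$(m_1,m_2)$, and the following properties.
\begin{enumerate}
\item[(i)] The shape operators at any two points of any two members are conjugate under a linear
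isometry, and are not diagonalizable. In particular all members have the same curvature tensor at all
points.
\item[(ii)] Two different members have no isometric open subsets.
\item[(iii)] No member has a locally homogeneous open subset.
\end{enumerate}}

\pf We use the elementary dimension theory of semi-algebraic sets \cite{BCR}.

\smallskip\noindent\emph{Step 1: reduction.}
Passing from $F$ to $-F$ interchanges $m_1$ and $m_2$, so their order does not matter. Suppose $d=0$.
By the values of $\delta$, the only pairs with $m>l-m-1$ are $(2,1)$, $(4,3)$, $(5,2)$, $(6,1)$, $(8,7)$ and
$(9,6)$, and each of them also occurs in reverse order. So we may assume $m\le l-m-1$.

The pairs $(1,b)$ with $b\ge3$ occur in reverse order with $d>0$, from $(m,l)=(1,3)$ and $(2,4)$. So do
the pairs $(2,b)$ with odd $b\ge3$, from $(m,l)=(1,4)$. We may therefore assume that either $d>0$, or
\[
 d=0,\qquad m\ge3,\qquad l\ge2m+1 .
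\]

\smallskip\noindent\emph{Step 2: the data for 6.1.}
For skew-adjoint $\beta$ on $U$, the isometries $h_t(x\oplus y)=x\oplus(y+t\beta x)$ preserve $f(x)$ and
$A$. By 4.1, applied to the conjugated Clifford system, each $F_t=F_0\circ h_t\circ\hat z$ solves
\eqref{CM}. We shall choose $\sigma$, $\beta$ and a vector $x$ with
\begin{equation}\label{beta}
 f(x)=1,\qquad \Pi_x\beta x\ne0 .
\end{equation}

If $d>0$, take $\sigma=s_1$. The hypotheses of 6.1 hold by \eqref{s} and \eqref{lam}. Take any $x$ with
$f(x)=1$, and any $\beta$ with $0\ne\beta x\in D_x$.

If $d=0$, put $E=E_i+E_j$, where $\eta_i\ne\eta_j$. Then $E^2=0$, and the image of $E$ is totally
isotropic. Every non-zero combination of the $E_i$ has a non-zero scalar anticommutator with one of them,
and so has rank at least $l/2>2$. Choose $\beta$ of rank two with image in that of $E$, and put
\[
 \sigma=(Ex,y)/f(x).
\]
Numerator and denominator are harmonic and have null, mutually orthogonal gradients. Hence
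$\Gamma(\sigma,\sigma)=\Delta\sigma=0$. Both are combinations of the $p_i$, so $\Gamma(F_0,\sigma)=0$ by
\eqref{F0}. Since $E\beta=0$, we have $\sigma\circ h_t=\sigma$, and so $\Gamma(F_t,\sigma)=0$.

If \eqref{beta} had no solution, the polynomial map
\[
 f(x)\,\Pi_x\beta x=f(x)\beta x+\sum\eta_i(E_ix,\beta x)E_ix
\]
would vanish identically. Taking its Laplacian on $U$ gives
\[
 (l+2)\beta-\sum_i\big(\beta+E_i\beta E_i^{-1}\big)=\sum_i\eta_i\tr(E_i\beta)E_i .
\]
The conjugations by the $E_i$ are commuting involutions, and $l+2>2(m-1)$. So the operator applied to
$\beta$ on the left is invertible. It preserves the span of the $E_i$. Hence $\beta$ lies in this span,
which its rank forbids.

\smallskip\noindent\emph{Step 3: the hypersurfaces $M_\phi$.}
The negative vectors of $D_x$ span $D_x$. By \eqref{beta} we can thus choose $e\in D_x$ with
$-1-8f(e)=\cos4\theta$ and $(e,\beta x)\ne0$. Consider the point of $S$ with components
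$x\oplus(x/2+e)$ and $u=v=0$. There \eqref{split} gives $F_0\circ\hat z=\cos4\theta$ and
$\dot F_t|_{t=0}=-16(e,\beta x)\ne0$. Also $\grad\sigma\ne0$ at this point.

Nearby in $S$, the equation $F_t(Z)=\cos4\theta$ therefore has an analytic semi-algebraic solution
$t=\tau(Z)$. The gradient of $\tau$ is spacelike. That of $\sigma$ is null, non-zero, tangent to $S$ and
orthogonal to $\grad\tau$. So $\sigma$ and $\tau$ are part of an analytic semi-algebraic coordinate
system on an open set $\Omega\subset S$. By 6.1 and 2.2,
\[
 M_\phi=\{Z\in\Omega \mid \tau(Z)=\phi(\sigma(Z))\}
\]
is isoparametric with the required principal curvatures, for every $\phi$.

The shape operator of $M_\phi$ at $Z$ is a semi-algebraic function $B(Z,\phi',\phi'')$ on
$\Omega\times\R^2$. A change of $\phi''$ changes it by a proportional multiple of
$T=\langle w,\cdot\rangle w$, where $w=\grad\sigma$, with a non-zero factor of proportionality. Self-adjoint
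operators with a given characteristic polynomial form finitely many classes under linear isometries
\cite[Chapter 6]{GLR}. So the class of $B$ is constant on some open box in $\Omega\times\R^2$.

This class is not diagonalizable. Otherwise $\prod_i(B+cT-\kappa_i)=0$ for all small $c$, where the
$\kappa_i$ are the four principal curvatures. Let $\pi_i$ be the eigenprojections of $B$. Differentiating at
$c=0$ gives $\pi_iT\pi_i=0$, that is, $\pi_iw=0$ for all $i$. This is impossible.

Shrink $\Omega$ to a coordinate box which is thin in the direction of $\sigma$. Then for each $N\ge3$ there
is a non-empty open semi-algebraic set $\Phi\subset\R^N$ of polynomials $\phi$ of degree $<N$, such that the
$M_\phi$, $\phi\in\Phi$, are connected and satisfy (i).

\smallskip\noindent\emph{Step 4: counting parameters.}
Let $D=\dim O(V)$. Let $\mathcal R\subset\Phi\times\Phi$ be the semi-algebraic set of pairs
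$\phi\ne\psi$ for which some $g\in O(V)$ maps an open part of $M_\phi$ into $M_\psi$. By 2.3, these are
the pairs which violate (ii). For different $\psi$ the hypersurfaces $M_\psi$ meet in nowhere dense
subsets. So for given $\phi$ and $g$ the admissible $\psi$ form a countable semi-algebraic set, which is
therefore finite. Thus $\dim\mathcal R\le N+D$.

Suppose that $M_\phi$ has a locally homogeneous open part. By 2.3 the local isometries extend to elements
of $O(V)$, and these preserve the irreducible Zariski closure of $M_\phi$. Hence some
$\xi\in\mathfrak{so}(V)$ is tangent to $M_\phi$ and has $\xi\sigma\ne0$ at some point $Z\in M_\phi$. Near
$Z$, the hypersurface is swept out by the flow of $\xi$ from the submanifold
$\{\sigma=\sigma(Z),\ \tau=\tau(Z)\}$. So $(\xi,Z)$ determines $\phi$. The polynomials which violate (iii)
therefore lie in a semi-algebraic set of dimension at most $D+n$.

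Among the affine $r$-planes in $\R^N$, those through one given point have codimension $N-r$. Those through
two given points have codimension $2(N-r)$. Take $N>2r+D+n$. Then a generic $r$-plane contains no pair from
$\mathcal R$, and no polynomial that violates (iii). Such a plane can be chosen to meet $\Phi$, and the
intersection is the required family. \hfill$\square$

\para{6.3 Summary.}
In indefinite signature the Clifford construction gives all multiplicities
$(m+k\,2^{\lceil l/2\rceil-1},\,l-m-1)$ with $\delta(m)\mid l$ and $l\ge m+2$. So the restriction of
Stolz fails there, even for homogeneous hypersurfaces. The finiteness of the number of families with
given multiplicities fails too.

Two matters remain open. The function $F$ in general has poles along $\det A=0$, and we do not assert that
its levels are closed or complete. And although the condition on $d$ cannot be weakened within 4.1, we do
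not know which other pairs occur in pseudo-spheres. The smallest that we cannot decide are $(2,4)$ and
$(3,3)$.

\end{document}
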